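\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}

\title{Absence of eigenvalues in the translation invariant\\ massless Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fiber operators of the translation invariant massless Nelson model have no eigenvalues when the interaction is infrared singular. This holds for every total momentum and every non-zero coupling, in every dimension, with or without ultraviolet cutoff. Earlier theorems at arbitrary coupling exclude only ground states and rely on rotation invariance. Our proof uses no symmetry and gives an explicit modulus of continuity for spectral measures. In the physical model, a dense set of vectors have locally H\"older continuous spectral measures.
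\end{abstract}

\section{Introduction}
This paper concerns the point spectrum of the operators $H_\mu(\xi)$ which describe a particle coupled with strength $\mu$ to a massless scalar field, at fixed total momentum $\xi$. An eigenvector of $H_\mu(\xi)$ would be a state with sharp energy and momentum. Since the work of Fr\"ohlich \cite{Fr1,Fr2}, the particle has been understood to carry a cloud of infinitely many soft bosons, for which Fock space has no room. Ground states have instead been constructed in inequivalent representations \cite{Pizzo,HHS}. One therefore expects $H_\mu(\xi)$ to have no eigenvalue at any energy, in analogy with the theorem of Buchholz on charged states \cite{Buchholz}. We prove that this is so.

The bottom of the spectrum is well understood. Hasler and Herbst \cite{HH} excluded ground states in the Pauli--Fierz model at momenta where the mass shell has a non-zero derivative. Dam \cite{Dam} proved that the Nelson operator $H_\mu(\xi)$ with ultraviolet cutoff has no ground state for any $\xi$ and $\mu\neq0$, in dimension $\nu\geq3$. Dam and Hinrichs \cite{DH} obtained the same conclusion for the renormalized model in dimension $\nu\geq 2$. Both papers assume rotation invariance. They use it to bound the resolvent in the pull-through formula, and such a bound is not available at higher energies.

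The results we know above the bottom of the spectrum are perturbative. Chen, Faupin, Fr\"ohlich and Sigal \cite{CFFS} proved absolute continuity there for the Pauli--Fierz model at small coupling and small momentum. De Roeck, Fr\"ohlich and Pizzo \cite{DFP} studied the Nelson model at momenta where the particle is faster than the bosons. For small coupling and form factors of order $|k|^\beta$ with $\beta>11/2$, they ruled out differentiable mass shells away from the boundary of the spectrum. They expect the mass shell to be unstable for all $\beta\geq-1/2$. Our theorem settles the physical case $\beta=-1/2$, including the boundary of the spectrum, without smallness or differentiability assumptions.

We shall show that $H_\mu(\xi)$ has empty point spectrum for all $\xi$, all $\mu\neq0$ and all $\nu\geq1$. This contains the theorems on absence of ground states in \cite{Dam} and \cite{DH}. It follows from a quantitative statement: a state with small energy uncertainty contains a soft boson with probability close to one. The starting point is a virial identity for a creation operator, an idea used for generalized spin-boson models by Arai, Hirokawa and Hiroshima \cite{AHH}. Applied directly, it needs a priori control of the boson number of the eigenvector. We avoid this by first projecting onto states with no bosons in a small ball. Every error term is then controlled by the probability that the softest boson lies in a given shell. These events are disjoint, so their probabilities add up to at most one. An iteration modelled on Widman's hole-filling method \cite{Widman} turns this into a rate.

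\section{Notation and preliminaries}
Let $\nu\geq1$ and $\cH=L^2(\RR^\nu)$. We write $\cF=\cF(\cH)$ for the bosonic Fock space, $\psi=(\psi^{(n)})$ for its elements and $\Omega$ for the vacuum. Inner products are linear in the second argument. The annihilation and creation operators are $a(f)$ and $a^\dagger(f)$, and $\varphi(f)$ is the closure of their sum. For a measurable function $w$, the operator $d\Gamma(w)$ multiplies $\psi^{(n)}$ by $w(k_1)+\dots+w(k_n)$. With $m(k)=k$, the field momentum is $d\Gamma(m)$. We use the following standard bounds, see e.g.\ \cite[Lemma 2.1]{DH}.

\begin{lemma}\label{Lem:standard}
Let $\omega>0$ almost everywhere and $f,\omega^{-1/2}f\in\cH$. Then $a(f)$ and $a^\dagger(f)$ are bounded relative to $d\Gamma(\omega)^{1/2}$, and $d\Gamma(\omega)+\varphi(f)\geq-\|\omega^{-1/2}f\|^2$.
\end{lemma}

For a Borel set $B\subset\RR^\nu$ let $N_B=d\Gamma(1_B)$ and $\cF_n(B)=\ker(N_B-n)$. Thus $\cF_n(B)$ consists of the states with exactly $n$ bosons in $B$ and any number outside $B$. Let $B_r$ be the open ball of radius $r$ around $0$, and let
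\[
\Pi_r=\text{the orthogonal projection onto }\cF_0(B_r).
\]
As $r$ decreases to $0$, the projections $\Pi_r$ increase strongly to the identity.

Recall the factorization $\cF\cong\cF(L^2(B))\otimes\cF(L^2(B^c))$. The operators $N_A$ with $A\subset B$ act on the first factor. The operators $a(f)$ and $a^\dagger(f)$ act on the first factor if $f$ vanishes outside $B$, and on the second if $f$ vanishes on $B$. The next lemma can be read off from this.

\begin{lemma}\label{Lem:sectors}
Let $f\in\cH$ vanish outside $B$.
\begin{enumerate}
\item[\textup{(1)}] $a(f)$ vanishes on $\cF_0(B)$. For $n\geq1$ it maps $\cF_n(B)$ into $\cF_{n-1}(B)$ with norm at most $\sqrt n\,\|f\|$, and $a^\dagger(f)$ maps $\cF_{n-1}(B)$ into $\cF_n(B)$.
\item[\textup{(2)}] For $\phi\in\cF_1(B)$ and $k\in B$ put $\phi(k)^{(n)}=\sqrt{n+1}\,\phi^{(n+1)}(k,\cdot)$. Then $\phi\mapsto\phi(\cdot)$ is unitary from $\cF_1(B)$ onto $L^2(B,\cF_0(B))$. For $\Phi\in\cF_0(B)$ it sends $a^\dagger(f)\Phi$ to $f(\cdot)\Phi$.
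\end{enumerate}
\end{lemma}

\section{The fiber operators - basic properties and the main result}
For $\xi\in\RR^\nu$ and $\mu\in\RR$ we consider
\[
H_\mu(\xi)=K(\xi-d\Gamma(m))+d\Gamma(\omega)+\mu\varphi(v).
\]
\textbf{Hypothesis 1:}
\begin{enumerate}
\item[(1)] $K:\RR^\nu\to[0,\infty)$ satisfies $|K(x+k)-K(x)|\leq C_K|k|(1+K(x))$ for all $x$ and all $|k|\leq1$.
\item[(2)] $\omega:\RR^\nu\to[0,\infty)$ is measurable, $\omega>0$ almost everywhere, and $\omega(k)\leq C_\omega|k|$ for $|k|\leq1$.
\item[(3)] $v\in\cH$ and $\omega^{-1/2}v\in\cH$.
\end{enumerate}
By (1), the functions $1+K(\xi-\cdot)$ for different $\xi$ are comparable. Hence
\[
\cD=\cD(K(\xi-d\Gamma(m)))\cap\cD(d\Gamma(\omega))
\]
does not depend on $\xi$. The energy cost of adding a boson of momentum $k$ is the symmetric operator
\[
T(k)=K(\xi-k-d\Gamma(m))-K(\xi-d\Gamma(m))+\omega(k)
\]
on $\cD$. We call a pair $(b,M)\in\RR\times[1,\infty)$ \emph{admissible} for $H_\mu(\xi)$ if $H_\mu(\xi)\geq b$ and
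\begin{equation}\label{eq:adm}
|\langle\Phi,T(k)\Phi\rangle|\leq M|k|\,\|\Phi\|_+^2,\qquad\text{where}\quad\|\Phi\|_+^2=\langle\Phi,(H_\mu(\xi)-b+1)\Phi\rangle,
\end{equation}
for all $\Phi\in\cD$ and $|k|\leq1$.

\begin{lemma}\label{Lem:basic}
Under Hypothesis 1, $H_\mu(\xi)$ is selfadjoint on $\cD$, and the pair
\begin{equation}\label{eq:bM}
b=-\mu^2\|\omega^{-1/2}v\|^2,\qquad M=1+C_K+C_\omega
\end{equation}
is admissible.
\end{lemma}
\begin{proof}
$H_0(\xi)$ is a sum of two non-negative multiplication operators, so it is selfadjoint on $\cD$. Lemma \ref{Lem:standard} and the Kato--Rellich theorem give the same for $H_\mu(\xi)$. Lemma \ref{Lem:standard} also gives $0\leq K(\xi-d\Gamma(m))\leq H_\mu(\xi)-b$. Hence $\pm T(k)\leq(C_K+C_\omega)|k|(H_\mu(\xi)-b+1)$ for $|k|\leq 1$.
\end{proof}

To treat the model without ultraviolet cutoff, let $v$ be a measurable function and put $v_\Lambda=1_{\{|k|\leq\Lambda\}}v$. Let $H_{\mu,\Lambda}(\xi)$ be the operator above with $v_\Lambda$ in place of $v$.

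\medskip\noindent
\textbf{Hypothesis 1$'$:}
\begin{enumerate}
\item[(1)] $K(x)=|x|^2$, and $\omega$ and $v_\Lambda$ satisfy Hypothesis 1 for every $\Lambda\in[1,\infty)$.
\item[(2)] There are real numbers $b$ and $\Delta_\Lambda$ with $H_{\mu,\Lambda}(\xi)+\Delta_\Lambda\geq b$ for all $\xi$ and all $\Lambda\geq1$.
\item[(3)] For every $\xi$, the operators $H_{\mu,\Lambda}(\xi)+\Delta_\Lambda$ converge in the strong resolvent sense to a selfadjoint operator $H_{\mu,\infty}(\xi)$ as $\Lambda\to\infty$.
\end{enumerate}
Parts (2) and (3) are the outcome of Nelson's renormalization \cite{Nelson,Cannon,GW}. To be precise, assume (1), let $v$ be real, let $v$ and $\omega$ be even, and let $\omega(k)/(1+|k|^2)$ be bounded. Suppose that for some $\sigma>0$ we have $\inf_{|k|\geq\sigma}\omega(k)>0$ and
\[
\int_{|k|>\sigma}\left(\frac{|v(k)|^2}{\omega(k)^{1/2}(1+|k|^2)}+\frac{|v(k)|^2\omega(k)}{(1+|k|^2)^2}\right)dk<\infty .
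\]
Put $\Delta_\Lambda=\mu^2\int|v_\Lambda(k)|^2(\omega(k)+|k|^2)^{-1}dk$. By \cite[Propositions 2.4, 2.5 and 3.3(3)]{DH}, part (3) holds, and the direct integrals over $\xi$ of $H_{\mu,\Lambda}(\xi)+\Delta_\Lambda$ are bounded below uniformly in $\Lambda$. This bound passes to every fiber, because $\langle\Phi,H_{\mu,\Lambda}(\xi)\Phi\rangle$ is continuous in $\xi$ for $\Phi\in\cD$. So (2) holds as well.

\begin{lemma}\label{Lem:ren}
Under Hypothesis 1$'$, the pair $(b-\Delta_\Lambda,2+C_\omega)$ is admissible for $H_{\mu,\Lambda}(\xi)$ for all $\xi$ and all $\Lambda\geq1$.
\end{lemma}
\begin{proof}
Let $V=\xi-d\Gamma(m)$ and let $u\in\RR^\nu$ be a unit vector. On $\cD$ we have
\[
H_{\mu,\Lambda}(\xi)\pm2u\cdot V+1=H_{\mu,\Lambda}(\xi\pm u)\geq b-\Delta_\Lambda .
\]
This says that $|\langle\Phi,2u\cdot V\Phi\rangle|\leq\|\Phi\|_+^2$. Since $T(k)=-2k\cdot V+|k|^2+\omega(k)$ and $\|\Phi\|\leq\|\Phi\|_+$, we obtain \eqref{eq:adm}.
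\end{proof}

\noindent
\textbf{Hypothesis 2:} The interaction is infrared singular, that is,
\[
\int_{B_1}\frac{|v(k)|^2}{|k|^2}\,dk=\infty .
\]
The strength of the singularity between two scales $0<\eps\leq R\leq 1$ will be measured by
\[
I(\eps,R)=\int_\eps^R\min\left\{1,\frac{\mu^2\|1_{B_r}v\|^2}{r^2}\right\}\frac{dr}{r}.
\]
We can now state the main theorem.

\begin{theorem}\label{Thm:main}
Let $\nu\geq1$ and $\xi\in\RR^\nu$. Either assume Hypothesis 1 and let $H=H_\mu(\xi)$, with $b,M$ as in \eqref{eq:bM}, or assume Hypothesis 1$'$ and let $H=H_{\mu,\infty}(\xi)$, with $M=2+C_\omega$.
\begin{enumerate}
\item[\textup{(1)}] If Hypothesis 2 holds and $\mu\neq0$, then $H$ has no eigenvalues.
\item[\textup{(2)}] Let $E_0\geq b$ and $c=(120M(E_0-b+1))^{-2}$. For all $E\leq E_0$ and $0<\eps\leq R\leq 1/(2M)$,
\begin{equation}\label{eq:main}
\big\|\Pi_R\,1_{(E-\eps,E+\eps)}(H)\big\|^2\leq3\exp(-c\,I(\eps,R)).
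\end{equation}
\end{enumerate}
\end{theorem}

The assumptions of \cite[Theorem 3.3]{Dam} imply Hypotheses 1 and 2, and those of \cite[Theorem 2.7]{DH} imply Hypotheses 1$'$ and 2. Indeed, in both papers $\omega$ is continuous, radially increasing and comparable to $|k|$ near $0$, and $\omega^{-1}v$ fails to be square integrable near $0$. Moreover, the gradient bound on $K$ in \cite{Dam} makes $\log(1+K)$ Lipschitz, which gives Hypothesis 1(1). Hypothesis 2 cannot be dropped: for the usual kinetic energies and $\omega(k)=|k|$, ground states exist at small $\xi$ when $|k|^{-1}v\in\cH$, see \cite{Fr1,HHS}.

In the physical model $\nu=3$, $\omega(k)=|k|$, and $v(k)=|k|^{-1/2}$ near $0$. With an ultraviolet cutoff, Theorem \ref{Thm:main} covers $K(x)=|x|^2$ and $K(x)=\sqrt{|x|^2+m_0^2}-m_0$ with $m_0\geq0$. Without a cutoff it covers $K(x)=|x|^2$. In these cases $\|1_{B_r}v\|^2=2\pi r^2$ for small $r$, so the following corollary applies with $\delta=2\pi$.

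\begin{corollary}\label{Cor:holder}
In the setting of Theorem \ref{Thm:main}(2), let $\mu\neq0$ and suppose that $\|1_{B_r}v\|^2\geq\delta r^2$ for $r\leq R$, where $\delta>0$. Put $\alpha=c\min\{1,\delta\mu^2\}$.
\begin{enumerate}
\item[\textup{(1)}] If $\Phi\in\Ran\Pi_R$, $E\leq E_0$ and $0<\eps\leq R$, then
\[
\|1_{(E-\eps,E+\eps)}(H)\Phi\|^2\leq3(\eps/R)^\alpha\|\Phi\|^2 .
\]
\item[\textup{(2)}] $1_A(H)=0$ for every Borel set $A\subset(-\infty,E_0]$ of zero $\alpha$-dimensional Hausdorff measure.
\item[\textup{(3)}] If $\psi\in\Ran1_{(-\infty,E_0-1]}(H)$ and $\tau\geq1/R$, then
\[
\frac1{2\tau}\int_{-\tau}^\tau\|\Pi_Re^{-itH}\psi\|^2dt\leq7(R\tau)^{-\alpha}\|\psi\|^2 .
\]
\end{enumerate}
\end{corollary}

Part (3) says that every state of bounded energy acquires soft bosons at a polynomial rate. For a fixed cutoff, $E_0=0$ and $|\mu|\leq1$, the exponent $\alpha$ in the physical model is at least a constant times $\mu^2$. The next proposition shows that this order is optimal. The corollary and the proposition are proved in the appendices.

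\begin{proposition}\label{Prop:optimal}
Let $\nu=3$, $K(x)=|x|^2$, $\omega(k)=|k|$ and $v(k)=1_{B_\Lambda}(k)|k|^{-1/2}$ with $0<\Lambda<\infty$. Suppose that $\|1_{(E-\eps,E+\eps)}(H_\mu(0))\Omega\|^2\leq C\eps^\beta$ for all $E\leq0$ and all sufficiently small $\eps>0$, where $\beta>0$. Then $\beta\leq4\pi\mu^2$.
\end{proposition}

We have not optimized the constant $c$, and our method does not decide whether the spectrum is absolutely continuous.

\section{Proof of Theorem \ref{Thm:main}}
The proof is divided into five lemmas. In all of them we assume Hypothesis 1 and write $H=H_\mu(\xi)$ and $g=\mu v$. We let $(b,M)$ be \emph{any} admissible pair, which will allow us to remove the cutoff at the end. We fix $E_0\geq b$, $E\leq E_0$ and $0<\eps\leq R\leq1/(2M)$, and put $\lambda=E_0-b+1\geq1$. Since $T(k)$ is symmetric, polarization of \eqref{eq:adm} gives
\begin{equation}\label{eq:offdiag}
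|\langle T(k)\Phi,\Psi\rangle|\leq M|k|\,\|\Phi\|_+\|\Psi\|_+\qquad(\Phi,\Psi\in\cD,\ |k|\leq1).
\end{equation}

The first lemma describes the operator with the interaction switched off in a small set.

\begin{lemma}\label{Lem:Hprime}
Let $B\subset B_1$ be a Borel set, $h=1_Bg$, and $H'=H-\varphi(h)$ on $\cD$.
\begin{enumerate}
\item[\textup{(1)}] Every joint spectral projection of finitely many operators $N_A$ with $A\subset B$ preserves $\cD$ and commutes with $H'$.
\item[\textup{(2)}] $\langle\Phi,H\Phi\rangle=\langle\Phi,H'\Phi\rangle$ for $\Phi\in\cD\cap\cF_n(B)$.
\item[\textup{(3)}] If $\phi\in\cD\cap\cF_1(B)$, then for almost every $k\in B$ we have $\phi(k)\in\cD$ and
\[
(H'\phi)(k)=(H'+T(k))\phi(k).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $H'=H_0(\xi)+\varphi(1_{B^c}g)$. The projections in (1) are multiplication operators, so they preserve $\cD$ and commute with $H_0(\xi)$. They act on the first factor of $\cF(L^2(B))\otimes\cF(L^2(B^c))$, while $\varphi(1_{B^c}g)$ acts on the second. This proves (1). Part (2) follows from Lemma \ref{Lem:sectors}(1).

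For (3), note that the multiplier of $H_0(\xi)$ at $(k,k_1,\dots,k_n)$ equals the multiplier of $H_0(\xi-k)+\omega(k)$ at $(k_1,\dots,k_n)$. By Fubini's theorem, $\phi(k)\in\cD$ and $(H_0(\xi)\phi)(k)=(H_0(\xi)+T(k))\phi(k)$ for almost every $k\in B$. The operator $\varphi(1_{B^c}g)$ acts on the second factor, and hence on each $\phi(k)$ separately.
\end{proof}

Next we cut momentum space into shells. In the $j$'th ball, both the boson momenta and the norm of the interaction should be at most $t_j=2^{-j}R$. The function $\rho(r)=\|1_{B_r}g\|^2$ is continuous and non-decreasing with $\rho(0)=0$. For $j\geq0$ define
\[
r_j=\max\{r\in[0,t_j]\mid\rho(r)\leq t_j^2\},\qquad S_j=B_{r_j}\setminus B_{r_{j+1}},\qquad g_j=1_{S_j}g,\qquad\theta_j=\frac{\|g_j\|}{t_j}.
\]
The radii $r_j$ are non-increasing and tend to $0$. Hence the shells $S_l$ with $l\geq j$ partition $B_{r_j}\setminus\{0\}$. Also $0\leq\theta_j\leq1$.

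\begin{lemma}\label{Lem:shells}
Let $n\geq0$ be the integer with $t_{n+1}<\eps\leq t_n$. Then
\[
\sum_{j=0}^{n-1}\theta_j^2\geq\frac14I(\eps,R)-1 .
\]
\end{lemma}
\begin{proof}
Put $\gamma_j=\min\{1,\rho(t_j)/t_j^2\}$. Continuity of $\rho$ gives $\rho(r_j)=\gamma_jt_j^2$, so $\theta_j^2=\gamma_j-\gamma_{j+1}/4$. As $\gamma_n\leq1$, we find
\[
\sum_{j=0}^{n-1}\theta_j^2\geq\frac34\sum_{j=0}^n\gamma_j-1 .
\]
For $r\in[t_{j+1},t_j]$ we have $\min\{1,\rho(r)/r^2\}\leq4\gamma_j$. Therefore $I(\eps,R)\leq4\log2\sum_{j=0}^n\gamma_j\leq3\sum_{j=0}^n\gamma_j$.
\end{proof}

Now fix an approximate eigenvector, that is, a vector $\psi\in\cD$ with
\begin{equation}\label{eq:approx}
\|\psi\|=1,\qquad\|(H-E)\psi\|\leq\eps .
\end{equation}
Define
\[
p_j=\|\Pi_{r_j}\psi\|^2,\qquad q_j=p_{j+1}-p_j=\|(\Pi_{r_{j+1}}-\Pi_{r_j})\psi\|^2 .
\]
Thus $p_j$ is the probability that there is no boson in $B_{r_j}$, and $q_j$ is the probability that the softest boson lies in $S_j$. The following estimate is the core of the proof.

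\begin{lemma}\label{Lem:key}
For every $j\geq0$,
\[
\theta_j\sqrt{p_j}\leq16M\lambda\,y_j,\qquad\text{where}\quad y_j=\frac{\eps}{t_j}+\sum_{l\geq j}2^{j-l}\sqrt{q_l}.
\]
\end{lemma}
\begin{proof}
We may assume $\theta_j>0$. Abbreviate
\[
B=B_{r_j},\qquad t=t_j,\qquad x=\sqrt{p_j},\qquad y=y_j,\qquad z=\theta_jx ,
\]
and note that $t\leq Mt\leq1/2$. Let $h$ and $H'$ be as in Lemma \ref{Lem:Hprime}. Then $h=\sum_{l\geq j}g_l$ in $\cH$, and $\|g_l\|\leq2^{j-l}t$.

For $l\geq j$, let $Q_l$ be the projection onto the configurations with exactly one boson in $B$, lying in $S_l$. Let $Q_l'$ be the projection onto the configurations with exactly two bosons in $B$, one lying in $S_j$ and the other in $S_l$. In both cases the softest boson lies in $S_l$. Hence $Q_l$ and $Q_l'$ are dominated by $\Pi_{r_{l+1}}-\Pi_{r_l}$, and
\begin{equation}\label{eq:Ql}
\|Q_l\psi\|\leq\sqrt{q_l},\qquad\|Q_l'\psi\|\leq\sqrt{q_l}.
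\end{equation}
Put $\psi_0=\Pi_{r_j}\psi$ and $\phi=Q_j\psi$. Both vectors lie in $\cD$, and $\|\psi_0\|=x$, $\|\phi\|\leq y$.

\medskip\noindent
\emph{Step 1: equations for $\psi_0$ and $\phi$.} Let $\eta=(H-E)\psi$. Apply $\Pi_{r_j}$ and $Q_j$ to the identity
\[
\eta=(H'-E)\psi+a(h)\psi+a^\dagger(h)\psi .
\]
We have $\Pi_{r_j}a^\dagger(h)\psi=0$ and $Q_ja^\dagger(h)\psi=a^\dagger(g_j)\psi_0$. So Lemma \ref{Lem:Hprime}(1) gives
\begin{align}
(H'-E)\psi_0&=\zeta_0,&\zeta_0&=\Pi_{r_j}\eta-\Pi_{r_j}a(h)\psi,\label{eq:zero}\\
(H'-E)\phi&=\zeta_1-a^\dagger(g_j)\psi_0,&\zeta_1&=Q_j\eta-Q_ja(h)\psi.\label{eq:one}
\end{align}
The operator $a(g_l)$ removes one boson from $S_l$ and leaves the others in place. Therefore
\[
\Pi_{r_j}a(h)\psi=\sum_{l\geq j}a(g_l)Q_l\psi,\qquad Q_ja(h)\psi=\sum_{l\geq j}Q_ja(g_l)Q_l'\psi .
\]
Only the components of $\psi$ in $\cF_1(B)$ and $\cF_2(B)$ enter here, so the expansion in $l$ is justified by Lemma \ref{Lem:sectors}(1). The same lemma and \eqref{eq:Ql} yield
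\begin{equation}\label{eq:zeta}
\|\zeta_0\|\leq ty,\qquad\|\zeta_1\|\leq\sqrt2\,ty\leq2ty .
\end{equation}

\noindent
\emph{Step 2: energy bounds.} Pair \eqref{eq:zero} with $\psi_0$ and \eqref{eq:one} with $\phi$. By Lemma \ref{Lem:sectors}(2) we have $\|a^\dagger(g_j)\psi_0\|=\|g_j\|x=tz$. Using Lemma \ref{Lem:Hprime}(2) and $E-b+1\leq\lambda$, we get
\begin{align}
\|\psi_0\|_+^2&\leq\lambda x^2+txy\leq\lambda(x+y)^2,\label{eq:en0}\\
\|\phi\|_+^2&\leq\lambda y^2+y(2ty+tz)\leq2\lambda y^2+tyz.\nonumber
\end{align}
By Lemma \ref{Lem:Hprime}(2) and (3), the bound \eqref{eq:adm}, and $M|k|\leq1/2$ on $B$,
\[
\|\phi\|_+^2=\int_B\Big(\|\phi(k)\|_+^2+\langle\phi(k),T(k)\phi(k)\rangle\Big)dk\geq\frac12\int_B\|\phi(k)\|_+^2\,dk .
\]
Consequently
\begin{equation}\label{eq:en1}
\left(\int_B\|\phi(k)\|_+^2\,dk\right)^{1/2}\leq(4\lambda y^2+2tyz)^{1/2}\leq2\sqrt\lambda\,y+\frac{tz}{2\sqrt\lambda}.
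\end{equation}

\noindent
\emph{Step 3: the virial identity.} Let $f=g_j/\|g_j\|$. We pair \eqref{eq:one} with $a^\dagger(f)\psi_0$. By Lemma \ref{Lem:sectors}(2), Lemma \ref{Lem:Hprime}(3) and \eqref{eq:zero}, the left side gives
\begin{align*}
\langle a^\dagger(f)\psi_0,(H'-E)\phi\rangle&=\int_B\overline{f(k)}\,\langle\psi_0,(H'-E+T(k))\phi(k)\rangle\,dk\\
&=\langle a^\dagger(f)\zeta_0,\phi\rangle+\int_B\overline{f(k)}\,\langle T(k)\psi_0,\phi(k)\rangle\,dk .
\end{align*}
On the right side we have $\langle a^\dagger(f)\psi_0,a^\dagger(g_j)\psi_0\rangle=\|g_j\|x^2=t\theta_jx^2$. Thus
\[
t\theta_jx^2=\langle a^\dagger(f)\psi_0,\zeta_1\rangle-\langle a^\dagger(f)\zeta_0,\phi\rangle-\int_B\overline{f(k)}\,\langle T(k)\psi_0,\phi(k)\rangle\,dk .
\]
The operator $a^\dagger(f)$ is isometric on $\cF_0(B)$, which contains $\psi_0$ and $\zeta_0$. By \eqref{eq:zeta}, the first two terms are therefore bounded by $2txy$ and $ty^2$. By \eqref{eq:offdiag}, \eqref{eq:en0}, \eqref{eq:en1} and the Cauchy--Schwarz inequality, the integral is bounded by
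\[
Mt\sqrt\lambda\,(x+y)\left(2\sqrt\lambda\,y+\frac{tz}{2\sqrt\lambda}\right)\leq t(x+y)\left(2M\lambda y+\frac z4\right).
\]
Since $2xy+y^2\leq2y(x+y)$ and $M\lambda\geq1$, it follows that $\theta_jx^2\leq(x+y)(4M\lambda y+z/4)$. Multiplying by $\theta_j\leq1$, we arrive at
\[
z^2\leq(z+y)\left(4M\lambda y+\frac z4\right).
\]
If $z\leq y$ the claim holds. If $z>y$, then $z^2\leq8M\lambda yz+z^2/2$, which gives $z\leq16M\lambda y$.
\end{proof}

We now iterate Lemma \ref{Lem:key} over the shells.

\begin{lemma}\label{Lem:iterate}
Every $\psi\in\cD$ satisfying \eqref{eq:approx} obeys
\[
\|\Pi_R\psi\|^2\leq3\exp\big(-(120M\lambda)^{-2}I(\eps,R)\big).
\]
\end{lemma}
\begin{proof}
Define
\[
d_j=\sum_{l\geq j}2^{j-l-1}q_l,\qquad u_j=p_j+d_j+\frac{\eps^2}{t_j^2}.
\]
Then $p_j+d_j\leq p_j+\sum_{l\geq j}q_l\leq1$. Since $d_{j+1}=2d_j-q_j$ and $p_{j+1}=p_j+q_j$, we have
\[
u_{j+1}-u_j=d_j+\frac{3\eps^2}{t_j^2}.
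\]
The Cauchy--Schwarz inequality, with the weights $1$ and $(2^{j-l})_{l\geq j}$ of total mass $3$, gives
\[
y_j^2\leq3\left(\frac{\eps^2}{t_j^2}+2d_j\right)\leq6(u_{j+1}-u_j).
\]
From Lemma \ref{Lem:key} and $\theta_j\leq1$ we obtain
\[
\theta_j^2u_j\leq\theta_j^2p_j+d_j+\frac{\eps^2}{t_j^2}\leq(1536M^2\lambda^2+1)(u_{j+1}-u_j).
\]
With $\kappa=(40M\lambda)^{-2}$ this implies
\[
u_{j+1}\geq(1+\kappa\theta_j^2)u_j\geq e^{\kappa\theta_j^2/2}u_j .
\]
Let $n$ be as in Lemma \ref{Lem:shells}. Then $u_n\leq2$, because $\eps\leq t_n$. As $r_0\leq R$, we conclude that
\[
\|\Pi_R\psi\|^2\leq p_0\leq u_0\leq2\exp\Big(-\frac\kappa2\sum_{j=0}^{n-1}\theta_j^2\Big)\leq2e^{\kappa/2}\exp\Big(-\frac\kappa8I(\eps,R)\Big).
\]
Finally, $2e^{\kappa/2}\leq3$ and $\kappa/8\geq(120M\lambda)^{-2}$.
\end{proof}

Hypothesis 2 enters only through the last lemma.

\begin{lemma}\label{Lem:diverge}
If Hypothesis 2 holds and $\mu\neq0$, then $I(\eps,R)\to\infty$ as $\eps\to0$.
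\end{lemma}
\begin{proof}
Suppose first that $\rho(r)\geq r^2$ for arbitrarily small $r>0$. For each such $r$ we have $\rho(s)/s^2\geq1/4$ on $[r,2r]$, so this interval contributes at least $\frac14\log2$ to the integral. Infinitely many of these intervals can be chosen disjoint, and the claim follows.

Otherwise there is $R'\in(0,R]$ with $\rho(r)<r^2$ on $(0,R']$. By Tonelli's theorem and Hypothesis 2,
\[
\lim_{\eps\to0}I(\eps,R)\geq\int_0^{R'}\frac{\rho(r)}{r^3}\,dr=\frac12\int_{B_{R'}}|g(k)|^2\left(\frac1{|k|^2}-\frac1{(R')^2}\right)dk=\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We begin with (2). Let $J=(E-\eps,E+\eps)$. Under Hypothesis 1, every unit vector in $\Ran1_J(H)$ satisfies \eqref{eq:approx}. So \eqref{eq:main} follows from Lemmas \ref{Lem:basic} and \ref{Lem:iterate}.

Under Hypothesis 1$'$ we apply Lemma \ref{Lem:iterate} to $H_{\mu,\Lambda}(\xi)$, with the admissible pair from Lemma \ref{Lem:ren} and the energies $E-\Delta_\Lambda$ and $E_0-\Delta_\Lambda$. The number $\lambda=E_0-b+1$ does not depend on $\Lambda$. Neither does $I(\eps,R)$, since $R\leq1\leq\Lambda$. Taking adjoints, we obtain for $\Phi\in\Ran\Pi_R$ and all $\Lambda\geq1$
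\[
\langle\Phi,1_J(H_{\mu,\Lambda}(\xi)+\Delta_\Lambda)\Phi\rangle\leq3\exp(-c\,I(\eps,R))\|\Phi\|^2 .
\]
Strong resolvent convergence implies weak convergence of the spectral measures of $\Phi$. Because $J$ is open, $\langle\Phi,1_J(H_{\mu,\infty}(\xi))\Phi\rangle$ is at most the lower limit of the left side as $\Lambda\to\infty$. This proves \eqref{eq:main} for $H_{\mu,\infty}(\xi)$.

To prove (1), let $H\psi=E\psi$ and take $E_0=\max\{E,b\}$. For $0<\eps\leq R\leq1/(2M)$, part (2) gives
\[
\|\Pi_R\psi\|^2\leq3\exp(-c\,I(\eps,R))\|\psi\|^2 .
\]
Let $\eps\to0$. Lemma \ref{Lem:diverge}, applied to $v_1$ in the renormalized case, shows that $\Pi_R\psi=0$. Since $\Pi_R\to1$ strongly as $R\to0$, we get $\psi=0$.
\end{proof}

\appendix

\section{Proof of Corollary \ref{Cor:holder}}
The lower bound on $\|1_{B_r}v\|$ gives $I(\eps,R)\geq\min\{1,\delta\mu^2\}\log(R/\eps)$. So the right side of \eqref{eq:main} is at most $3(\eps/R)^\alpha$, and (1) follows by taking adjoints.

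For (2), cover $A$ by intervals $(E_i-\eps_i,E_i+\eps_i)$ with $E_i\in A$ and $\sum_i\eps_i^\alpha$ arbitrarily small. By (1), $1_A(H)\Pi_R=0$. The same holds for every smaller $R$, because $\alpha$ does not depend on $R$. Hence $1_A(H)=0$.

Part (3) follows by the usual passage from H\"older continuity to averaged decay, compare \cite{Last}. Let $G(t)=(\tau/t)\sin(t/\tau)$ and $P_E=1_{(E-1/\tau,E+1/\tau)}(H)$. The spectral theorem gives
\[
G(t)e^{-itH}\psi=\frac\tau2\int_\RR e^{-itE}P_E\psi\,dE,\qquad\int_\RR\|P_E\psi\|^2dE=\frac2\tau\|\psi\|^2 .
\]
Since $\tau\geq1$, we have $P_E\psi=0$ for $E>E_0$. By Plancherel's theorem and \eqref{eq:main} with $\eps=1/\tau$,
\[
\int_\RR G(t)^2\|\Pi_Re^{-itH}\psi\|^2dt=\frac{\pi\tau^2}2\int_\RR\|\Pi_RP_E\psi\|^2dE\leq3\pi\tau(R\tau)^{-\alpha}\|\psi\|^2 .
\]
On $[-\tau,\tau]$ we have $G^2\geq\sin^21$, and $3\pi/(2\sin^21)<7$. \qed

\section{Proof of Proposition \ref{Prop:optimal}}
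We use the Feynman--Kac formula for the fiber operator \cite{Spohn,LHB}. The estimate below, which bounds the interaction across a fixed time, is a familiar device in path integral bounds on vacuum overlaps; see \cite{LHB} and, for a recent treatment, \cite{HP}.

Let $X$ be Brownian motion in $\RR^3$, normalized by $\mathbb{E}[e^{ik\cdot X_t}]=e^{-t|k|^2}$, and let
\[
W(x,t)=\mu^2\int|v(k)|^2e^{-t|k|}\cos(k\cdot x)\,dk .
\]
The formula states that
\[
Z(\tau):=\langle\Omega,e^{-\tau H_\mu(0)}\Omega\rangle=\mathbb{E}\left[\exp\left(\int_0^\tau\!\!\int_0^tW(X_t-X_s,t-s)\,ds\,dt\right)\right].
\]
We have $W(x,t)\leq W(0,t)$. So in the exponent of $Z(\tau+\tau')$, the region $s<\tau<t$ contributes at most
\[
L(\tau)=\int_0^\tau\!\!\int_\tau^\infty W(0,t-s)\,dt\,ds=4\pi\mu^2\int_0^\Lambda\frac{1-e^{-\tau r}}{r}\,dr\leq4\pi\mu^2(1+\log(\Lambda\tau)),
\]
where the last inequality holds for $\Lambda\tau\geq1$. The increments of $X$ are independent and stationary. Therefore $Z(\tau+\tau')\leq e^{L(\tau)}Z(\tau)Z(\tau')$, and by induction $Z(n\tau)\leq(e^{L(\tau)}Z(\tau))^n$.

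Let $\sigma_\Omega$ be the spectral measure of $\Omega$ and let $E_*$ be the minimum of its support. Then $E_*\leq\langle\Omega,H_\mu(0)\Omega\rangle=0$, and $Z(n\tau)^{1/n}\to e^{-\tau E_*}$ as $n\to\infty$. It follows that
\[
e^{\tau E_*}Z(\tau)\geq e^{-L(\tau)}\geq(e\Lambda\tau)^{-4\pi\mu^2}\qquad(\Lambda\tau\geq1).
\]
On the other hand, after enlarging $C$ the assumption gives $\sigma_\Omega([E_*,E_*+\eps))\leq C\eps^\beta$ for all $\eps>0$. Hence
\[
e^{\tau E_*}Z(\tau)=\int_0^\infty\tau e^{-\tau\eps}\sigma_\Omega([E_*,E_*+\eps))\,d\eps\leq C'\tau^{-\beta}.
\]
Letting $\tau\to\infty$ shows that $\beta\leq4\pi\mu^2$. \qed

\end{document}
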